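\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\title[Double affine Hecke algebras and Calogero-Moser spaces]
{A short proof of Oblomkov's theorem on double affine Hecke algebras
and Calogero-Moser spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the double affine Hecke algebra $H_{1,\tau}$ of
$GL_n$, for $\tau$ not a root of unity, is an Azumaya algebra whose center is
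Poisson isomorphic to the ring of functions on the relativistic Calogero-Moser
space. The Azumaya property is obtained first, from the determinant of a
commutator. The isomorphism then follows because both rings are finite over
the same subring. We also prove the companion theorem for arbitrary root
systems and the rational and trigonometric versions.
\end{abstract}

\maketitle

\section*{Introduction}

Double affine Hecke algebras were defined by Cherednik \cite{Ch1}. At $q=1$
such an algebra $H$ is a finite module over its center $Z$. For the rational
degeneration in type $A$, Etingof and Ginzburg \cite{EG} identified $\Spec Z$
with the Calogero-Moser space of \cite{KKS,W}. Oblomkov \cite{O} proved the
corresponding theorem for the algebra $H_{1,\tau}$ of $GL_n$. Here $Z$ is
isomorphic to the spherical subalgebra $eHe$, the algebra $H$ is the
endomorphism algebra of the vector bundle $He$, and $\Spec Z$ is Poisson
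isomorphic to the space $CM_\tau$ studied by Fock and Rosly \cite{FR}.

The proof in \cite{O} has two long parts. The irreducibility of $CM_\tau$ is
established by a dimension count over all Jordan forms. The isomorphism is then
built on two open charts and extended across a subset of codimension two, using
normality and Cohen-Macaulay properties proved beforehand. The Azumaya property
comes last. Chalykh and Ryan \cite{CR} follow this plan in type $C^\vee C_n$.
They point out that the dimension count can be replaced by the connectedness
theorem of \cite{HLR}, a much deeper result which rests on counting points over
finite fields. Further connectedness theorems are proved in \cite{BEF,Sh}.

The proof given here needs neither part. It has three steps.
\begin{enumerate}
\item The space $CM_\tau$ is finite over the space of spectra of its two
matrices. This follows from a few lines of linear algebra, and irreducibility
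is an immediate consequence.
\item The equality $HeH=H$ holds. Otherwise the commutator of two invertible
matrices would be the scalar $\tau^{-2}$. By Morita theory, $Z\simeq eHe$ and
$H$ is Azumaya.
\item The map $\Spec Z\to CM_\tau$ is therefore regular everywhere from the
start. It is finite and birational and its target is smooth, so it is an
isomorphism.
\end{enumerate}
The result is Theorem~\ref{main}. Section~\ref{general}, which is not needed
for it, derives the theorem of \cite{O} on arbitrary root systems from one
intersection formula. Section~\ref{degen} treats the two degenerations.

Several ingredients come from earlier work. The map to $CM_\tau$ is that of
\cite{EG,O}. The smoothness argument and the comparison of Poisson brackets
follow \cite{W,O}. The commutation relation in Lemma~\ref{comm} extends a
relation of Cherednik used in \cite{O}. Traces of commutators were used in
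\cite{EG} to control finite dimensional modules in the rational case, and step
(2) is a multiplicative variant of that idea, applied to partially symmetrized
vectors. For $\tau=1$, Lemma~\ref{nilp} is a case of a theorem of Laffey
\cite{La} and Guralnick \cite{Gu}, which also plays a role in \cite{EG}. We
adapt its proof by Choi, Laurie and Radjavi \cite{CLR}.

\section{Definitions}

\subsection{The double affine Hecke algebra of $GL_n$}
Let $n\ge2$ and $W=S_n$, and let $\tau\in\CC^*$ be \emph{not a root of unity}.
The algebra $H_{q,\tau}$ has generators $T_1,\dots,T_{n-1}$, $\pi^{\pm1}$ and
commuting generators $X_1^{\pm1},\dots,X_n^{\pm1}$. The $T_i$ satisfy the braid
relations, and
\begin{gather*}
(T_i-\tau)(T_i+\tau^{-1})=0,\qquad T_iX_iT_i=X_{i+1},\qquad
T_iX_j=X_jT_i\quad(j\ne i,i+1),\\
\pi X_i=X_{i+1}\pi\quad(i<n),\qquad \pi X_n=q^{-1}X_1\pi,\\
\pi T_i=T_{i+1}\pi\quad(i<n-1),\qquad \pi^nT_i=T_i\pi^n.
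\end{gather*}
We write $H=H_{1,\tau}$ and let $Z$ be its center. Put
$$Y_m=T_m\cdots T_{n-1}\,\pi^{-1}\,T_1^{-1}\cdots T_{m-1}^{-1},
\qquad 1\le m\le n.$$
The $T_i$ generate the finite Hecke algebra $A$, which is semisimple. Its
symmetrizer is the idempotent
$$e=\sum_{w\in W}\tau^{l(w)}T_w\Big/\sum_{w\in W}\tau^{2l(w)}.$$

\subsection{Standard facts}\label{facts}
We take for granted three basic properties of double affine Hecke algebras
\cite{Ch1,Ch2}; see \cite{Sa} for nonreduced root systems. They hold for every
root system, with $W$ the Weyl group and $\CC[X^{\pm1}]$, $\CC[Y^{\pm1}]$ the
group algebras of the two lattices. We denote by $\CC[P^{\pm1}]$ a second copy
of $\CC[Y^{\pm1}]$, and by $\#$ the smash product.

\begin{itemize}
\item[(A)] \emph{PBW theorem.} The $Y$'s commute, and multiplication
$\CC[X^{\pm1}]\otimes A\otimes\CC[Y^{\pm1}]\to H$ is bijective.
\item[(B)] \emph{Lusztig-Demazure operators.} The algebra $H$ embeds in
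$\CC(X)[P^{\pm1}]\#W$. The embedding fixes the $X$'s and the length zero
elements of the extended affine Weyl group $W\ltimes\{P^\lambda\}$, and it sends
each $T_i$ to $\tau_i+c_i(s_i-1)$ with $0\ne c_i\in\CC(X)$. For $GL_n$ we have
$\tau_i=\tau$ and
$$c_i=\frac{\tau X_i-\tau^{-1}X_{i+1}}{X_i-X_{i+1}},\qquad
\pi=P_1^{-1}\sigma,\qquad \sigma=s_1\cdots s_{n-1}.$$
\item[(C)] \emph{Duality.} There is an isomorphism of $H$ with a double affine
Hecke algebra at $q=1$ which exchanges $\CC[X^{\pm1}]$ with $\CC[Y^{\pm1}]$,
compatibly with $W$, and takes symmetrizer to symmetrizer. For $GL_n$ it is
$X_i\leftrightarrow Y_i$, $T_i\mapsto T_i^{-1}$, with target $H_{1,\tau^{-1}}$.
\end{itemize}

The value $q=1$ causes no difficulty in (A) and (B). The operators satisfy the
relations identically in $q$. The elements $X^\lambda T_w$, with $w$ in the
extended affine Weyl group, span $H$, and their images are independent by
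triangularity in the Bruhat order.

Put $F=\CC(X,P)$ and $K=F^W$. Then $F\#W=\End_K(F)$, so $H$ acts faithfully on
$F$, and $Z\subset K$. Let $H_X$ be the localization of $H$ at all nonzero
elements of $\CC[X^{\pm1}]^W$, and define $H_Y$ in the same way.

\begin{lem}\label{basic}
For any root system the following hold.
\begin{enumerate}
\item The algebra $B=\CC[X^{\pm1}]^W\otimes\CC[Y^{\pm1}]^W$ lies in $Z$, and $H$
is a finite torsion free $B$-module.
\item $H_X=\CC(X)[P^{\pm1}]\#W$.
\item The map $h\mapsto h(1)$ identifies $eH_Xe$ with $\CC(X)[P^{\pm1}]^W$. In
particular $eHe$ is a commutative domain with fraction field $K$.
\end{enumerate}
\end{lem}

\begin{proof}
The two factors of $B$ are central by (B) and (C), and the rest of (1) follows
from (A). The algebra $H_X$ contains $\CC(X)$, the length zero elements and
$s_i=1+c_i^{-1}(T_i-\tau_i)$, which gives (2). Finally, $T_if=\tau_if$ is
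equivalent to $s_if=f$. So $e$ is a $K$-linear projection of $F$ onto $K$, and
$h=h(1)e$ for $h\in eH_Xe$. Together with (2) this gives (3).
\end{proof}

\subsection{The Calogero-Moser space}\label{CMdef}
Let $N$ be the variety of quadruples $(\X,\Y,U,V)$, where $\X,\Y$ are
$n\times n$ matrices, $U$ is a column, $V$ is a row, and
\begin{equation}\label{CMeq}
\tau\X\Y-\tau^{-1}\Y\X=UV.
\end{equation}
The group $G=GL_n(\CC)$ acts by
$(g\X g^{-1},g\Y g^{-1},gU,Vg^{-1})$. Let $CM'_\tau\subset N$ be the open subset
where $\X$ and $\Y$ are invertible, and put
$$CM_\tau=\Spec\OO(CM'_\tau)^G.$$
The substitution $U\mapsto\Y\X U$ turns this into the definition of \cite{O}.

Scalar matrices rescale $U$ and $V$ inversely. Hence an invariant function on
$N$ is a polynomial in $\X$, $\Y$ and $UV$, and by \eqref{CMeq} in $\X$ and $\Y$
alone. As $G$ is reductive, this polynomial may be taken conjugation invariant.

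\section{Geometry of the Calogero-Moser space}\label{geom}

\subsection{Smoothness}

\begin{lem}\label{smooth}
The variety $CM_\tau$ is smooth of pure dimension $2n$.
\end{lem}

\begin{proof}
Fix a point of $CM'_\tau$. Suppose that $R$ is a matrix with $VR=0$ whose image
is stable under $\X$ and $\Y$. On this image $\tau\X\Y=\tau^{-1}\Y\X$. Taking
determinants we get $\tau^{2\rk R}=1$, so $R=0$.

If $g\in G$ fixes the point, this applies to $R=g-1$. Thus the action is free.
If $R$ is orthogonal, for the trace form, to the image of the differential of
$\tau\X\Y-\tau^{-1}\Y\X-UV$, then
$$\tau\Y R=\tau^{-1}R\Y,\qquad \tau R\X=\tau^{-1}\X R,\qquad VR=0,$$
and again $R=0$. Thus $CM'_\tau$ is smooth of pure dimension $n^2+2n$. For a
free action of a reductive group on an affine variety the quotient map is a
principal bundle \cite{Lu}, and the lemma follows.
\end{proof}

\subsection{Finiteness and irreducibility}

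\begin{lem}\label{nilp}
Let $\X,\Y$ be nilpotent matrices and let $\tau$ be any nonzero number. If
$C=\tau\X\Y-\tau^{-1}\Y\X$ has rank at most one, then $\X$ and $\Y$ are strictly
upper triangular in a common basis.
\end{lem}

\begin{proof}
The hypotheses pass to invariant subspaces and to quotients. So it is enough to
find a proper nonzero invariant subspace when the dimension exceeds one. If
$\X=0$, take an eigenline of $\Y$. Otherwise $\ker\X$ and $\im\X$ are proper and
nonzero. For $v\in\ker\X$ we have $Cv=\tau\X\Y v$. If this always vanishes, then
$\Y$ preserves $\ker\X$. If not, then $\im C\subset\im\X$ because $C$ has rank
one, and $\Y\X=\tau^2\X\Y-\tau C$ shows that $\Y$ preserves $\im\X$.
\end{proof}

The characteristic polynomials of $\X$ and $\Y$ define a map
$$\chi:CM_\tau\to(\CC^*)^n/W\times(\CC^*)^n/W.$$

\begin{prop}\label{irred}
The map $\chi$ is finite and surjective, and $CM_\tau$ is irreducible.
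\end{prop}

\begin{proof}
Equation \eqref{CMeq} is homogeneous, so $\OO(N)^G$ is a finitely generated
graded algebra. Suppose that the $2n$ nonleading coefficients of the two
characteristic polynomials vanish at a point of $N$. By Lemma~\ref{nilp}, the
pair $(\X,\Y)$ has conjugates arbitrarily close to $(0,0)$. So all homogeneous
invariants of positive degree vanish at this point. Therefore the $2n$
coefficients generate an ideal of finite codimension in $\OO(N)^G$. By the
graded Nakayama lemma, $\OO(N)^G$ is a finite module over the algebra they
generate. Inverting $\det\X\det\Y$, we see that $\chi$ is finite.

Every component of $CM_\tau$ has dimension $2n$, so it maps onto the target of
$\chi$. Hence the open subset where the eigenvalues $\lambda_i$ of $\X$ are
distinct and satisfy $\tau\lambda_i\ne\tau^{-1}\lambda_j$ is dense. Its points
are represented by
$$\X=\diag(\lambda_1,\dots,\lambda_n),\qquad
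\Y_{ij}=\frac{U_iV_j}{\tau\lambda_i-\tau^{-1}\lambda_j}.$$
So it is the image of an open subset of the affine space of triples
$(\lambda,U,V)$. It is nonempty by Cauchy's determinant formula, and therefore
irreducible.
\end{proof}

\subsection{The Poisson structure}
On this dense subset let $\rho_i=\Y_{ii}$ be the diagonal entries of $\Y$ in an
eigenbasis of $\X$. Fock and Rosly constructed a regular Poisson bracket on
$CM_\tau$. In the local coordinates $\lambda_i,\rho_i$ it is
\begin{equation}\label{FR}
\begin{gathered}
\{\lambda_i,\lambda_j\}=0,\qquad
\{\lambda_i,\rho_j\}=\delta_{ij}\lambda_i\rho_j,\\
\{\rho_i,\rho_j\}=
\frac{(\tau-\tau^{-1})^2\rho_i\rho_j\lambda_i\lambda_j(\lambda_i+\lambda_j)}
{(\lambda_i-\lambda_j)(\tau\lambda_i-\tau^{-1}\lambda_j)
(\tau\lambda_j-\tau^{-1}\lambda_i)}\qquad(i\ne j).
\end{gathered}
\end{equation}
See \cite[Appendix]{FR}; a misprinted constant there is corrected in \cite{O}.

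\section{Finite dimensional representations of $H_{1,\tau}$}\label{reps}

\subsection{A commutation relation}
Let $e_m$ be the symmetrizer of the subalgebra generated by
$T_m,\dots,T_{n-1}$. Thus $e_1=e$ and $e_n=1$.

\begin{lem}\label{comm}
Let $1\le m<n$, $r=n-m+1$ and $\omega=X_{m+1}\cdots X_n$. Then $\omega$ and
$Y_m$ commute with $e_{m+1}$, and
\begin{equation}\label{key}
Y_m\omega^{-1}Y_m^{-1}\omega\,e_{m+1}
=\tau^{-2}e_{m+1}+(\tau^{2r-2}-\tau^{-2})\,e_m.
\end{equation}
\end{lem}

\begin{proof}
Put $a=T_m\cdots T_{n-1}$ and $b=T_{n-1}\cdots T_m$. Since $T_j$ commutes with
$X_jX_{j+1}$, the element $\omega$ commutes with $T_j$ for $j\ne m$, and
$X_m\omega$ commutes with $a$. For $j>m$ we have $T_ja=aT_{j-1}$ and
$T_{j-1}\pi^{-1}=\pi^{-1}T_j$, so $T_j$ commutes with $Y_m$. This proves the
first claim.

From $\pi^{-1}\omega\pi=X_m\omega X_n^{-1}$ and $X_n=bX_ma$ we get
$$Y_m\omega Y_m^{-1}=X_m\omega\cdot aX_n^{-1}a^{-1}=\omega(ab)^{-1}.$$
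So the commutator in \eqref{key} is the Jucys-Murphy element $ab$. Apply
$T_j^2=1+(\tau-\tau^{-1})T_j$ repeatedly in the middle of $ab$, and then the
braid relations. This gives
$$ab=1+(\tau-\tau^{-1})\sum_{j=m}^{n-1}T_j\cdots T_{m+1}T_mT_{m+1}\cdots T_j.$$
Hence $ab\,e_{m+1}=e_{m+1}+(1-\tau^{-2})S$, where
$$S=\sum_{j=m}^{n-1}\tau^{j-m+1}\,T_j\cdots T_m\,e_{m+1}.$$
The elements $1$ and $s_j\cdots s_m$ are the shortest coset representatives for
$\langle s_m,\dots,s_{n-1}\rangle/\langle s_{m+1},\dots,s_{n-1}\rangle$.
Therefore $e_{m+1}+S=(1+\tau^2+\dots+\tau^{2r-2})e_m$, and \eqref{key} follows.
\end{proof}

\subsection{The Azumaya property}

\begin{prop}\label{full}
$HeH=H$.
\end{prop}

\begin{proof}
Otherwise $H/HeH$ is a nonzero finite $B$-module. Reducing it modulo a suitable
maximal ideal of $B$, we get a finite dimensional $H$-module $M\ne0$ with
$e_1M=0$. Since $e_nM=M$, there is an $m$ with $e_mM=0$ and
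$d=\dim e_{m+1}M>0$. By \eqref{key}, a commutator of two invertible operators on
$e_{m+1}M$ equals $\tau^{-2}$. Its determinant is $\tau^{-2d}=1$, which is
impossible.
\end{proof}

We use Morita's theorem in the following form \cite[\S18]{Lam}. Let $e$ be an
idempotent of a ring $H$ with $HeH=H$. Then $He$ is a finitely generated
projective $eHe$-module, $H=\End_{eHe}(He)$, and $He\otimes_{eHe}-$ is an
equivalence of module categories. Moreover, $z\mapsto ze$ maps the center of $H$
isomorphically onto that of $eHe$.

\begin{cor}\label{azum}
The map $z\mapsto ze$ is an isomorphism $Z\to eHe$. The module $He$ is a vector
bundle of rank $n!$ on $\Spec Z$, and $H=\End_Z(He)$. The irreducible
$H$-modules are the fibers of $He$, and each is a regular $A$-module.
\end{cor}

\begin{proof}
By Lemma~\ref{basic}, $eHe$ is a commutative domain with fraction field $K$, and
$H\otimes_ZK=F\#W$. So the generic fiber of $He$ is $(F\#W)e\simeq F$, which has
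dimension $n!$ over $K$. Morita's theorem now gives everything except the last
assertion.

The multiplicities of the simple $A$-modules in the fibers are ranks of direct
summands of $He$, so they can be computed on $F$. By triangularity the $T_w$
form a basis of $F\#W$ as a right $F$-space. Thus $F\#W$ is a free left
$A\otimes K$-module of rank $n!$. As a left module $F\#W=\End_K(F)$ is also a
sum of $n!$ copies of $F$. Hence $F$ is the regular module.
\end{proof}

\section{The map from $\Spec Z$ to $CM_\tau$}\label{map}

\subsection{Construction of the map}
The direct summand $E=e_2He$ of $He$ is a vector bundle on $\Spec Z$. Its
generic fiber is $e_2F=F^{W'}$, where $W'\subset W$ is the stabilizer of $1$. So
$E$ has rank $n$. Take $m=1$ in Lemma~\ref{comm}, and note that
$X_1\omega=X_1\cdots X_n$ is central. We find that $X_1$ and $Y_1$ act on $E$,
and that on $E$
$$\tau Y_1X_1-\tau^{-1}X_1Y_1=(\tau^{2n-1}-\tau^{-1})\,eX_1Y_1.$$
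The right side has rank one on every fiber, because $e$ projects $E$ onto the
line bundle $eHe$.

Let $\X,\Y$ be the transposes of the matrices of $X_1,Y_1$ in a local frame of
$E$. At every point they satisfy \eqref{CMeq} for some $U,V$. Invariant
polynomials in $\X,\Y$ do not depend on the frame. By \S\ref{CMdef}, and since
$Z$ is reduced, they define a regular map
$$\Upsilon:\Spec Z\to CM_\tau.$$

\begin{lem}\label{coord}
At the generic point the map $\Upsilon$ is given by
$$\lambda_i=X_i,\qquad
\rho_i=P_i\prod_{j\ne i}\frac{\tau X_i-\tau^{-1}X_j}{X_i-X_j}.$$
\end{lem}

\begin{proof}
The $n$ embeddings $s_{1j}:F^{W'}\to F$, with $s_{11}=1$, give coordinates on
$F\otimes_KF^{W'}$. In them $X_1$ acts as $\diag(X_1,\dots,X_n)$. Write
$Y_1=\sum_wa_ww$ with $a_w\in F$. The $i$-th diagonal entry of $Y_1$ is then
$s_{1i}(\beta)$, where $\beta=\sum_{w(1)=1}a_w$.

Substitute $T_i=c_is_i+(\tau-c_i)$ in $Y_1=T_1\cdots T_{n-1}\sigma^{-1}P_1$.
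The permutations which occur are $u\sigma^{-1}$, with $u$ a subword of
$s_1\cdots s_{n-1}$. We have $\sigma^{-1}(1)=n$, and only the full word sends
$n$ to $1$. Therefore
$$\beta=c_1\cdot s_1(c_2)\cdots(s_1\cdots s_{n-2})(c_{n-1})\cdot P_1
=P_1\prod_{j>1}\frac{\tau X_1-\tau^{-1}X_j}{X_1-X_j}.$$
Transposition does not affect diagonal entries.
\end{proof}

These are the formulas for the map of \cite{O}, so the two maps agree.

\subsection{The main theorem}
The deformation $eH_{q,\tau}e$ gives $Z\simeq eHe$ a Poisson bracket. We
normalize it as $\{f,g\}=\lim_{q\to1}(g_qf_q-f_qg_q)/(q-1)$, where $f_q,g_q$ are
lifts of $f,g$.

\begin{thm}[Oblomkov]\label{main}
Let $H=H_{1,\tau}$ be the double affine Hecke algebra of $GL_n$, with $\tau$ not
a root of unity.
\begin{enumerate}
\item The map $z\mapsto ze$ is an isomorphism $Z\to eHe$.
\item The $eHe$-module $He$ is projective and $H=\End_{eHe}(He)$, so $H$ is
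Azumaya. The irreducible $H$-modules correspond bijectively to the points of
$\Spec Z$. They have dimension $n!$ and are regular $A$-modules.
\item The map $\Upsilon:\Spec Z\to CM_\tau$ is an isomorphism of smooth
irreducible varieties of dimension $2n$.
\item The isomorphism $\Upsilon$ preserves the Poisson brackets.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (1) and (2) are Corollary~\ref{azum}.

\smallskip
{\bf Proof of (3).} Let $Z'=\Upsilon^*\OO(CM_\tau)\subset Z$, and let
$K'\subset K$ be its fraction field. By Lemma~\ref{coord}, $Z'$ contains
$\CC[X^{\pm1}]^W$ and the elements $\tr(\X^k\Y)=\sum_iX_i^k\rho_i$. By
Vandermonde's formula the field $K'(X_1,\dots,X_n)$ contains all $\rho_i$, so it
equals $F$. It is a splitting field over $K'$ of a polynomial of degree $n$.
Thus $[F:K']\le n!=[F:K]$ and $K'=K$. In particular $\dim Z'=2n$. Since
$CM_\tau$ is irreducible of dimension $2n$, the map $\Upsilon^*$ is injective.
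So $Z'\simeq\OO(CM_\tau)$ is integrally closed in $K$, by Lemma~\ref{smooth}.

The discriminant of $\Y$ is a nonzero function on $CM_\tau$, because $\chi$ is
surjective. Hence $Y_1$ has $n$ distinct eigenvalues on the generic fiber of
$E$. It is annihilated by the polynomial $\prod_i(u-Y_i)\in B[u]$ of degree $n$,
which must therefore be its characteristic polynomial. It follows that $Z'$ also
contains $\CC[Y^{\pm1}]^W$, so $B\subset Z'$. By Lemma~\ref{basic}, $Z$ is
integral over $B$. Hence $Z=Z'$.

\smallskip
{\bf Proof of (4).} Let $\mathbb D_q$ be generated by $\CC(X)$ and commuting
elements $P_i^{\pm1}$, with $P_iX_j=q^{\delta_{ij}}X_jP_i$. The formulas in (B)
map $H_{q,\tau}$ to $\mathbb D_q\#W$, which acts on $\mathbb D_q$. For
$h\in eH_{q,\tau}e$ the element $h(1)$ is $W$-invariant, as in
Lemma~\ref{basic}. Also $h(f)=h(1)f$ for invariant $f$. So $h\mapsto h(1)$ is a
homomorphism to $\mathbb D_q^W$. Letting $q\to1$, we see that the bracket on $Z$
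is the restriction of the bracket
$$\{X_i,X_j\}=\{P_i,P_j\}=0,\qquad\{X_i,P_j\}=\delta_{ij}X_iP_j$$
on $F$. It remains to check \eqref{FR} for the generators $\lambda_i,\rho_i$ of
$F$ from Lemma~\ref{coord}. The first two formulas are clear. Put
$$\gamma(z)=z\frac{d}{dz}\log\frac{\tau z-\tau^{-1}}{z-1}
=\frac{(\tau^{-1}-\tau)z}{(\tau z-\tau^{-1})(z-1)}.$$
For $i\ne j$ and $z=\lambda_i/\lambda_j$ we get
$$\frac{\{\rho_i,\rho_j\}}{\rho_i\rho_j}=\gamma(z^{-1})-\gamma(z)
=\frac{(\tau-\tau^{-1})^2z(z+1)}{(z-1)(\tau z-\tau^{-1})(\tau-\tau^{-1}z)},$$
which is the third.
\end{proof}

\section{The case of an arbitrary root system}\label{general}

In this section $H$ is the double affine Hecke algebra at $q=1$ of any root
system, possibly nonreduced. The parameters are only required to be such that
the symmetrizer $e$ is defined. The equality $HeH=H$ may now fail, but it holds
in $H_X$ and $H_Y$. The idea of using two dual localizations is from \cite{O}.
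We combine them by taking an intersection.

\begin{thm}[Oblomkov]
The algebra $eHe$ is a commutative normal Cohen-Macaulay domain, and $He$ is a
Cohen-Macaulay $eHe$-module. The natural maps $H\to\End_{eHe}(He)$ and
$Z\to eHe$ are isomorphisms.
\end{thm}

\begin{proof}
By Lemma~\ref{basic}, $eHe$ is a commutative domain, finite over $B$. By (A),
the $B$-module $H$ is a sum of copies of $\CC[X^{\pm1}]\otimes\CC[Y^{\pm1}]$,
which is a regular domain finite over $B$. So $H$ and its direct summands $He$
and $eHe$ are maximal Cohen-Macaulay over $B$. The two summands are then
Cohen-Macaulay over the finite extension $eHe$ as well.

Let $Q=H\otimes_B\operatorname{Frac}B$. By (A) we have
$H_X=\CC(X)\otimes A\otimes\CC[Y^{\pm1}]$ and
$H_Y=\CC[X^{\pm1}]\otimes A\otimes\CC(Y)$. Hence, inside $Q$,
\begin{equation}\label{cap}
H=H_X\cap H_Y.
\end{equation}
The domain $eH_Xe=\CC(X)[P^{\pm1}]^W$ is normal, and by (C) so is $eH_Ye$. Their
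intersection $eHe$ is therefore normal.

The idempotent $e$ lies in the simple algebra $\CC(X)\#W\subset H_X$. So
$H_XeH_X=H_X$, and Morita's theorem applies to $H_X$. It also applies to $Q$
and, by (C), to $H_Y$. An $eHe$-linear endomorphism of $He$ extends to $H_Xe$,
$H_Ye$ and $Qe$. The extensions are left multiplications by unique elements of
$H_X$, $H_Y$ and $Q$. By uniqueness in $Q$ these three elements coincide, and by
\eqref{cap} they lie in $H$. In the same way, an element of $eHe$ equals $ze$
for a unique central element $z$ of each of the three algebras. These elements
coincide and so lie in $Z$.
\end{proof}

\section{The rational and trigonometric degenerations}\label{degen}

\subsection{Definitions}
The algebra $H^{rat}_{t,c}$ is generated by $W=S_n$, commuting elements
$x_1,\dots,x_n$ and commuting elements $y_1,\dots,y_n$. The group $W$ permutes
both families, and
$$[y_i,x_j]=cs_{ij}\quad(i\ne j),\qquad [y_i,x_i]=t-c\sum_{j\ne i}s_{ij}.$$
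We assume $c\ne0$ and rescale so that $c=1$. Now $A=\CC W$, and $e$, $e_m$ are
the usual symmetrizers.

The trigonometric algebra $H^{trig}_{t,c}$ is isomorphic to
$H^{rat}_{t,c}[x_1^{-1},\dots,x_n^{-1}]$, its additive generators being $x_iy_i$
plus elements of $\CC W$. This is a result of Suzuki \cite{Su}. His mutually
inverse substitutions are checked on the defining relations, identically in
$t$, so they apply also at $t=0$.

The space $CM_{rat}$ is the quotient by $G$ of the variety of all solutions of
$$[\X,\Y]+1=UV.$$
The space $CM_{trig}$ is the quotient of the variety of pairs
$(\X,\mathsf y)\in GL_n\times\mathfrak{gl}_n$ with
$\rk(\X^{-1}\mathsf y\X-\mathsf y+1)=1$. Their Poisson brackets come from
Hamiltonian reduction of $T^*\mathfrak{gl}_n$ and $T^*GL_n$.

\subsection{The main theorem in the degenerate cases}

\begin{thm}[Etingof-Ginzburg, Oblomkov]
Theorem~\ref{main} holds for $H^{rat}_{0,c}$ with $CM_{rat}$ and for
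$H^{trig}_{0,c}$ with $CM_{trig}$. The brackets on the centers come from the
deformation in $t$, and they agree with the reduced brackets up to a constant
factor.
\end{thm}

\begin{proof}
Consider first $H^{rat}_{0,1}$. Properties (A)--(C) hold with polynomial rings
in place of Laurent polynomial rings \cite{EG}. The duality is $x_i\mapsto y_i$,
$y_i\mapsto-x_i$. The embedding in $\CC(x)[p]\#W$ is given by the Dunkl
operators
$$y_i=p_i+\sum_{j\ne i}\frac1{x_i-x_j}(s_{ij}-1).$$
Lemma~\ref{basic} follows as before. Sections~\ref{geom}--\ref{map} require the
following changes and no others.

\smallskip
\emph{Lemma~\ref{smooth}.} The matrices $R$ which occur commute with $\X,\Y$ and
satisfy $VR=0$. On $\im R$ we have $[\X,\Y]=-1$, and taking traces gives $R=0$.

\smallskip
\emph{Proposition~\ref{irred}.} Use the cone $[\X,\Y]+z^2=UV$, with an extra
invariant coordinate $z$. Apply Lemma~\ref{nilp} with $\tau=1$ at $z=0$. It
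shows that the invariants are finite over the algebra generated by $z$ and the
$2n$ coefficients. Now put $z=1$. When $\X=\diag(\lambda_i)$ has distinct
eigenvalues, the equation says that $U_iV_i=1$ and
$\Y_{ij}=U_iV_j/(\lambda_i-\lambda_j)$ for $i\ne j$, with $\rho_i=\Y_{ii}$
arbitrary. This is an irreducible family.

\smallskip
\emph{Lemma~\ref{comm} and Proposition~\ref{full}.} Formula \eqref{key} becomes
$$[y_m,\,x_{m+1}+\dots+x_n]\,e_{m+1}=\sum_{j>m}s_{mj}e_{m+1}=re_m-e_{m+1},$$
and we take the trace instead of the determinant.

\smallskip
\emph{The map $\Upsilon$.} For $m=1$ the last formula reads $[x_1,y_1]+1=ne$ on
$E$, so no transposition is needed. The Dunkl operator $y_1$ gives at once
$$\lambda_i=x_i,\qquad
\rho_i=p_i-\frac{\partial}{\partial x_i}\log\prod_{j<k}(x_j-x_k).$$

\smallskip
\emph{The brackets.} The deformation $[p_i,x_j]=t\delta_{ij}$ makes $x_i,p_i$
Darboux coordinates. Since $\rho-p$ is a gradient, $\lambda_i,\rho_i$ are
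Darboux coordinates too. On $CM_{rat}$ the reduced form $\tr(d\X\wedge d\Y)$
equals $\sum_id\lambda_i\wedge d\rho_i$, as one sees by taking $\X$ diagonal.

\smallskip
This proves the rational case. The algebra $H^{trig}_{0,1}$ is the localization
of $H^{rat}_{0,1}$ at the central element $x_1\cdots x_n=\Upsilon^*\det\X$. The
map $(\X,\Y)\mapsto(\X,-\X\Y)$ identifies the open subset $\det\X\ne0$ of
$CM_{rat}$ with $CM_{trig}$. Up to sign it is the usual identification of an
open subset of $T^*\mathfrak{gl}_n$ with $T^*GL_n$. All four statements pass to
the localization.
\end{proof}

\end{document}
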